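\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\FinPastures}{FinPastures}
\DeclareMathOperator{\Foundations}{Foundations}
\DeclareMathOperator{\Lifts}{Lifts}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sg}{\mathbb S}
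\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\LG}{\mathcal L_{\mathcal G}}
\newcommand{\Fpm}{\mathbb F_1^{\pm}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The optimal lift theorem]{The optimal lift theorem for representations of matroids over pastures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Lorscheid showed that every pasture $P$ has a best possible lift $\cL P$ for matroid representations. They left open how to compute it, and whether the foundations of matroids are coreflective among finitary pastures. We settle both questions. We present $\cL P$ by generators and relations for every $P$, and we determine it for every finite product of fields. It follows that, among fields with at least four elements, Vertigan's golden ratio theorem is the only lift theorem of its kind. We show that foundations are not coreflective, and we classify the coreflective categories that come from minor-closed classes. In the positive direction, we prove that every finite pasture in which $1-1+a=0$ holds for all $a$ is the foundation of a matroid. In particular, the sign hyperfield is a foundation.
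\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\begin{small}\tableofcontents\end{small}

\section*{Introduction}

\subsection*{Overview}
For a matroid $M$ and a pasture $P$, let $\cX_M(P)$ be the set of rescaling classes of $P$-representations of $M$. The functor $\cX_M$ is represented by a pasture $F_M$, the \emph{foundation} of $M$. A lift theorem provides a morphism $Q\to P$ for which the maps $\cX_M(Q)\to\cX_M(P)$ are bijective. The model is Vertigan's theorem, in which $P=\FF_4\times\FF_5$ and $Q$ is the golden ratio partial field $\GG$.

Pendavingh and van Zwam \cite{PvZ} proved a lift theorem for all partial fields. Baker and Lorscheid \cite[Thm.~C]{BL} extended it to all pastures by means of the \emph{GRS-lift} $\LG P$. They also showed, by a categorical argument, that there is a best possible lift $\lambda_P:\cL P\to P$. It is the coreflection onto the category $\Lifts$, the closure of the category $\Foundations$ of all foundations under colimits. Objects of $\Lifts$ are called \emph{lifts}. Two problems are left open in \cite{BL}:
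\begin{itemize}
\item to compute $\cL P$, of which $\LG P$ is an approximation;
\item to decide whether $\Foundations$ is itself coreflective in the category $\FinPastures$ of finitary pastures.
\end{itemize}
We solve both, and we begin with two concrete consequences of our results.

A \emph{conversion} from $P$ to $Q$ is a family of maps $\cX_M(P)\to\cX_M(Q)$, one for each matroid $M$, that commutes with isomorphisms of matroids and with restriction to embedded minors. The theorems of Tutte, Whittle, Vertigan and Lee--Scobee, in the form given to them in \cite{BL}, all yield conversions. We write $\Sg$ for the sign hyperfield.

\begin{thmA}\label{thmA}\
\begin{enumerate}
\item Let $K_1,\dots,K_n$ be fields with at least four elements, and let $K$ be any field. There is a conversion from $K_1\times\dots\times K_n$ to $K$ if and only if
\begin{enumerate}
\item some $K_i$ embeds into $K$, or
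\item both $\FF_4$ and $\FF_5$ occur among the $K_i$, and $z^2+z=1$ has a solution in $K$.
\end{enumerate}
The same criterion holds for $K_1\times\dots\times K_n\times\Sg$.
\item There is a matroid whose foundation is $\Sg$.
\end{enumerate}
\end{thmA}

Part (1) is proved in Section \ref{sub:fields} and part (2) in Corollary \ref{cor:examples}.

\subsection*{The optimal lift}
A \emph{fundamental pair} of $P$ is a pair $(a,b)$ of units with $a+b=1$. The involutions
\[
\sigma(a,b)=(b,a),\qquad \tau(a,b)=(a^{-1},-a^{-1}b)
\]
generate an action of the dihedral group $D_3$ on the set $\Pair(P)$ of fundamental pairs. A \emph{pentagon} in $P$ is a family $(a_i)_{i\in\ZZ/5}$ of units with $a_i+a_{i-1}a_{i+1}=1$ for all $i$. Its \emph{sides} are the fundamental pairs $p_i=(a_i,a_{i-1}a_{i+1})$.

\begin{thmA}\label{thmB}
Let $P$ be a pasture.
\begin{enumerate}
\item The lift $\cL P$ has one generator $t_p$ for each $p\in\Pair(P)$, and its defining relations are
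\begin{enumerate}[label=\textup{(L\arabic*)},ref=\textup{(L\arabic*)}]
\item\label{L1} $t_p+t_{\sigma p}=1$;
\item\label{L2} $t_{\tau p}=t_p^{-1}$ and $t_{\sigma\tau p}=-t_p^{-1}t_{\sigma p}$;
\item\label{L3} $t_{\sigma p_i}=t_{p_{i-1}}t_{p_{i+1}}$ for the sides $p_i$ of every pentagon in $P$;
\item\label{L4} $-1=1$, if this holds in $P$.
\end{enumerate}
The morphism $\lambda_P$ sends $t_{(a,b)}$ to $a$.
\item A morphism $f:Q\to P$ induces bijections $\cX_M(Q)\to\cX_M(P)$ for all matroids $M$ if and only if it does so for $U^2_4$, $U^2_5$ and the Fano matroid $F_7$. In this case $\lambda_P$ factors uniquely through $f$.
\item Conversions from $P$ to a pasture $Q$ correspond bijectively to morphisms $\cL P\to Q$.
\item The GRS-lift $\LG P$ is a quotient of $\cL P$. The two agree if $P$ is a partial field, but not in general.
\end{enumerate}
\end{thmA}

Theorem \ref{thmB} is proved in Section \ref{sec:lift}. The proof is short, because the difficult input is already available. That input is the fundamental presentation of $F_M$ by Baker, Lorscheid and Zhang \cite{BLZ}, which refines \cite{BL1} and rests on Tutte's homotopy theorem and on \cite{GRS}; see \cite{BJL} for a recent account. Within partial fields, Pendavingh and van Zwam had shown that their lift is the best one to which their theorem applies. Parts (2) and (3) do not refer to any method of proof.

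\subsection*{Lifts of products}
A matroid is representable over several pastures exactly when it is representable over their product, so the lifts of products are the ones of most interest. For a field $K$ and a subgroup $G$ of $K^\times$, let $K/G$ be the quotient hyperfield. Examples are $K$ itself and $\Sg=\RR/\RR_{>0}$. Let $\GG_n$ be the $n$-fold fibre product of $\GG$ over $\FF_4$, so that $\GG_0=\FF_4$ and $\GG_1=\GG$.

\begin{thmA}\label{thmC}
Let $R$ be a finite, possibly empty, product of pastures $K/G$ with $\#K\geq7$ and $\#G\neq2$. For all $n\geq0$ and $m\geq1$,
\[
\cL(\FF_5^n\times R)\simeq\FF_5^n\times R
\qquad\text{and}\qquad
\cL(\FF_4^m\times\FF_5^n\times R)\simeq(\GG_n\times R)^{\otimes 2^{m-1}}.
\]
\end{thmA}

The lifts of $\FF_2\times P$ and $\FF_3\times P$ are the binary and ternary lifts of $P$, which are described in \cite{BL}; see Example \ref{ex:small}. Thus the lift of every finite product of fields is now known. Individual small products were treated in \cite{PvZ} and \cite{BL}, and we use the case $\FF_4\times\FF_5$ in the proof. The tensor power reflects Kahn's theorem \cite{Kahn} on the uniqueness of quaternary representations.

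\subsection*{Which lifts are foundations?}
The second problem has a negative answer. In fact, the coreflective categories of foundations found in \cite[Thm.~D]{BL} are the only nontrivial ones that come from minor-closed classes.

\begin{thmA}\label{thmD}\
\begin{enumerate}
\item For $n\geq2$, the finite partial field $\FF_5^n$ is a lift but not a foundation. The category $\Foundations$ is not coreflective in $\FinPastures$.
\item Suppose that the foundations of a minor-closed class of matroids form a coreflective subcategory of $\FinPastures$. Then this subcategory consists of the foundations of all regular matroids, of all binary matroids, of all ternary matroids, or of all matroids without $U^2_5$ and $U^3_5$ minors.
\end{enumerate}
\end{thmA}

There is nevertheless a large class of pastures for which no such obstruction occurs. Borrowing a term used for hyperfields, we call $P$ \emph{hyperbolic} if $1-1+a=0$ for all $a\in P$.

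\begin{thmA}\label{thmE}
Every finite hyperbolic pasture is the foundation of a matroid.
\end{thmA}

This applies to $K/G$ whenever $K$ is infinite and $G$ has finite index. It also gives $2^{n^2/6+O(n)}$ foundations with $n$ units, and the same estimate holds for the number of all pastures with $n$ units. A catalogue of previously known foundations, which includes the finite fields and the Krasner hyperfield, is in \cite{BLZ}; see \cite{Hoya} for related examples involving hyperfields.

The proof of Theorem \ref{thmE} uses von Staudt's complete quadrangles. Each quadrangle gets a plane of its own, and the planes are glued along one modular line by a theorem of Baker, Lorscheid, Walsh and Zhang \cite{BLWZ}. In this way a quadrangle imposes relations on the foundation without adding generators.

We do not characterize all foundations among the finitary lifts. Also, Theorem \ref{thmA}(1) is about conversions. It does not classify those implications between classes of representable matroids that come from no conversion.

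\subsection*{Content overview}
Section \ref{sec:background} collects definitions and the results that we quote. Theorems \ref{thmB}, \ref{thmC}, \ref{thmD} and \ref{thmE} are proved in Sections \ref{sec:lift}, \ref{sec:products}, \ref{sec:negative} and \ref{sec:hyperbolic}, respectively. Section \ref{sec:applications} contains the applications.

\section{Background}\label{sec:background}

We follow the conventions of \cite{BL}, to which we refer for details. All matroids are finite. Subcategories are full and closed under isomorphisms. A coreflective subcategory is closed under all colimits that exist in the ambient category.

\subsection{Pastures}
A \emph{pasture} $P$ consists of an abelian group $P^\times$, an absorbing element $0$, and a set of unordered triples $a+b+c$ of elements of $P$ that are called \emph{null}. This set is stable under multiplication by units, $a+0+0$ is null exactly for $a=0$, and $1+a+0$ is null for exactly one unit $a=-1$. We write $a+b+c=0$ for a null triple, and $a+b=c$ for $a+b-c=0$.

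A \emph{fundamental element} is an entry of a fundamental pair. A morphism of pastures amounts to a homomorphism of unit groups that preserves $-1$ and fundamental pairs. It is an isomorphism if it is bijective on units and surjective on fundamental pairs. A pasture is \emph{finitary} if $P^\times$ is finitely generated and $\Pair(P)$ is finite. Finite colimits of finitary pastures are finitary.

Presentations are taken over the initial pasture $\Fpm=\{0,\pm1\}$. If a pasture is presented by multiplicative relations and by relations $x_j+y_j=1$, then its fundamental pairs form the $D_3$-orbits of the pairs $(x_j,y_j)$. We need the following examples:
\begin{align*}
\UU&=\br{x,y\mid x+y=1}, & \VV&=\br{x_i,\ i\in\ZZ/5\mid x_i+x_{i-1}x_{i+1}=1},\\
\DD&=\br{z\mid z+z=1}, & \GG&=\br{z\mid z^2+z=1}.
\end{align*}
The pasture $K/G$ has unit group $K^\times/G$, and its null triples are the images of those of $K$. The Krasner hyperfield $\KK=K/K^\times$ is the terminal pasture.

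In a product of pastures, units and fundamental pairs are formed componentwise. The coproduct $P\otimes Q$ has unit group $(P^\times\times Q^\times)/\br{(-1,-1)}$, and each of its fundamental pairs comes from one of the two factors.

\subsection{Representations and foundations}
A \emph{$P$-representation} of a matroid $M$ of rank $r$ on $E$ is an alternating function $\Delta:E^r\to P$, nonzero exactly on the ordered bases, such that for every $J\in E^{r-2}$ the function $[x,y]=\Delta(J,x,y)$ satisfies the \emph{Pl\"ucker relations}
\[
[x,y][z,w]-[x,z][y,w]+[x,w][y,z]=0.
\]
\emph{Rescaling} multiplies $\Delta(e_1,\dots,e_r)$ by $c\,c_{e_1}\cdots c_{e_r}$ for units $c$ and $c_e$. We have $\cX_M(P)=\Hom(F_M,P)$. An embedded minor $N$ of $M$ gives a morphism $F_N\to F_M$, and hence restriction maps $\cX_M(P)\to\cX_N(P)$.

To a representation of $U^2_4$ we attach the fundamental pair
\[
p(1,2,3,4)=\Big(\frac{[1,4][2,3]}{[1,3][2,4]},\ \frac{[1,2][3,4]}{[1,3][2,4]}\Big).
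\]
This identifies $\cX_{U^2_4}(P)$ with $\Pair(P)=\Hom(\UU,P)$. The transpositions $(13)$ and $(12)$ act as $\sigma$ and $\tau$.

For a representation of $U^2_5$ on $\ZZ/5$, the pairs $p(i,i+1,i+2,i+3)$ are the sides of a pentagon $(a_i)$. After rescaling to $[1,4]=1$ and $[i,5]=1$ for $i\neq5$, we have
\[
[1,3]=a_3,\quad [2,4]=a_4,\quad [1,2]=a_3a_5,\quad [3,4]=a_2a_4,\quad [2,3]=a_1a_3a_4.
\]
So $\cX_{U^2_5}(P)$ is identified with the set $\Hom(\VV,P)$ of pentagons, as in \cite{BL1,BLZ}.

We use three results from the literature.

\begin{thm}[{\cite[Thm.~B]{BLZ}; see also \cite{BL1}}]\label{thm:presentation}
The foundation $F_M$ is the colimit of the finite diagram formed by the foundations of the embedded minors of $M$ of the following types:
\begin{itemize}
\item $U^2_4$, $C_5$, $C_5^*$ and $U^2_4\oplus U^1_2$, whose foundation is $\UU$;
\item $U^2_5$ and $U^3_5$, whose foundation is $\VV$;
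\item $F_7$ and $F_7^*$, whose foundation is $\FF_2$.
\end{itemize}
A class in $\cX_M(P)$ is determined by its restrictions to the embedded $U^2_4$-minors.
\end{thm}

Here $C_5$ and $C_5^*$ are the one-element series and parallel extensions of $U^2_4$. The last assertion expresses Wenzel's theorem \cite[Prop.~6.4]{Wenzel} that $-1$ and the cross ratios generate $F_M^\times$.

\begin{thm}[{\cite[Thms.~A and B]{BLWZ}}]\label{thm:gluing}
Let $M_1$ and $M_2$ be matroids that meet in a common restriction $L$, which is a modular flat of both. The foundation of their generalized parallel connection along $L$ is the pushout $F_{M_1}\otimes_{F_L}F_{M_2}$. The foundation of a direct sum or $2$-sum of two matroids is the tensor product of their foundations.
\end{thm}

\begin{thm}[\cite{PvZ}]\label{thm:gauss}
If $M$ is $3$-connected and $\#\cX_M(\FF_5)\geq2$, then $M$ is representable over $\CC$.
\end{thm}

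\subsection{The GRS-lift}
The pasture $\LG P$ has a generator $t_a$ for each fundamental element $a$ of $P$. Its relations are $-1=1$ if this holds in $P$, the relations
\[
t_a+t_b=1,\qquad t_at_{a^{-1}}=1,\qquad t_a\,t_{b^{-1}}\,t_{-a^{-1}b}=-1
\]
for $(a,b)\in\Pair(P)$, and $t_{ab}=t_at_b$ whenever $a$, $b$ and $ab$ are fundamental.

Let $\omega$ generate $\FF_4^\times$. By \cite[Ex.~2.6]{BL}, the GRS-lift of $\FF_4\times\FF_5$ is $\GG$, whose unit group is $\{\pm1\}\times z^{\ZZ}$, and
\begin{equation}\label{eq:golden}
t_{(\omega,2)}=z,\qquad t_{(\omega,3)}=-z,\qquad t_{(\omega,4)}=z^{-2}.
\end{equation}
The fibre product $\GG_n$ is formed with respect to $z\mapsto\omega$.

\section{The optimal lift}\label{sec:lift}

\subsection{Generators and relations}

\begin{df}
Let $\Lambda P$ be the pasture with generators $t_p$ for $p\in\Pair(P)$ and relations \ref{L1}--\ref{L4}. Let $\lambda_P:\Lambda P\to P$ be the morphism with $t_{(a,b)}\mapsto a$, and put $\hat p=(t_p,t_{\sigma p})$.
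\end{df}

Relation \ref{L1} says that $\hat p$ is a fundamental pair, and \ref{L2} says that $p\mapsto\hat p$ is $D_3$-equivariant. Relation \ref{L3} says that this map takes the sides of a pentagon to the sides of a pentagon. This gives the following description of morphisms.

\begin{lemma}\label{lem:maps}
If $-1=1$ holds in $P$ but not in $Q$, there is no morphism $\Lambda P\to Q$. Otherwise, $\varphi\mapsto(p\mapsto\varphi(\hat p))$ is a bijection from $\Hom(\Lambda P,Q)$ to the set of $D_3$-equivariant maps $\Pair(P)\to\Pair(Q)$ that take the sides of each pentagon, in order, to the sides of a pentagon. \qed
\end{lemma}

\begin{lemma}\label{lem:colimit}
The pasture $\Lambda P$ is a colimit of copies of $\UU$ and $\VV$ and, if $-1=1$ in $P$, one copy of $\FF_2$. The colimit is finite if $P$ is finitary.
\end{lemma}

\begin{proof}
Take a copy $\UU_p$ of $\UU$ for each $p\in\Pair(P)$. For $g\in\{\sigma,\tau\}$, take the arrow $\UU_{gp}\to\UU_p$ with $(x,y)\mapsto g(x,y)$. For each pentagon with sides $p_i$, take a copy of $\VV$ and the five arrows $\UU_{p_i}\to\VV$ with $(x,y)\mapsto(x_i,x_{i-1}x_{i+1})$. Add $\FF_2$ if $-1=1$ in $P$. The cocones from this diagram to $Q$ are exactly the data of Lemma \ref{lem:maps}. A pentagon is determined by its sides, so the diagram is finite if $\Pair(P)$ is.
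\end{proof}

\begin{lemma}\label{lem:local}
The map $\Hom(X,\Lambda P)\to\Hom(X,P)$ induced by $\lambda_P$ is bijective for $X\in\{\UU,\VV,\FF_2\}$.
\end{lemma}

\begin{proof}
Every fundamental pair of $\Lambda P$ lies in the orbit of some $\hat p$, and so is itself of this form by equivariance. Since $\lambda_P(\hat p)=p$, the claim holds for $\UU$. It follows that $\lambda_P$ is injective on pentagons, and it is surjective on pentagons by \ref{L3}. Finally, $-1=1$ holds in $\Lambda P$ if and only if it holds in $P$, by \ref{L4} and the existence of $\lambda_P$. This is the claim for $\FF_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, parts (1) and (2)]
For a morphism $f:Q\to P$, the class of pastures $X$ for which $\Hom(X,Q)\to\Hom(X,P)$ is bijective is closed under colimits. If it contains $\UU$, $\VV$ and $\FF_2$, then it contains all foundations by Theorem \ref{thm:presentation}, and therefore all lifts.

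By Lemma \ref{lem:local}, this applies to $\lambda_P:\Lambda P\to P$. By Lemma \ref{lem:colimit}, $\Lambda P$ is a lift. So $\lambda_P$ has the universal property of the coreflection onto $\Lifts$, which proves (1).

The pastures $\UU$, $\VV$ and $\FF_2$ are the foundations of $U^2_4$, $U^2_5$ and $F_7$, so the first paragraph also proves the criterion in (2). The unique factorization of $\lambda_P$ is the case $X=\cL P$.
\end{proof}

From now on we identify $\Lambda P$ with $\cL P$.

\begin{rem}
All three test matroids are needed. Among them, $\Fpm\to\UU$ fails the test only for $U^2_4$, the morphism $\DD\to\Sg$ fails it only for $U^2_5$, and $\Fpm\to\FF_2$ fails it only for $F_7$.
\end{rem}

\subsection{Conversions}

\begin{proof}[Proof of Theorem \ref{thmB}, part (3)]
A morphism $\varphi:\cL P\to Q$ defines the conversion $\varphi_*\circ(\lambda_{P,*})^{-1}$. On $U^2_4$ this is the map $p\mapsto\varphi(\hat p)$, which determines $\varphi$.

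Now let $\eta$ be any conversion. Its component at $U^2_4$ is a map $\Pair(P)\to\Pair(Q)$. This map commutes with the automorphisms of $U^2_4$, so it is $D_3$-equivariant. It takes the sides of a pentagon $\alpha$ to the sides of $\eta_{U^2_5}(\alpha)$, because the sides are the restrictions to the five single-element deletions of $U^2_5$. If $-1=1$ in $P$, then $\cX_{F_7}(P)$ is nonempty. Hence so is $\cX_{F_7}(Q)$, and $-1=1$ in $Q$.

By Lemma \ref{lem:maps}, there is a morphism $\varphi:\cL P\to Q$ whose conversion agrees with $\eta$ on $U^2_4$. By the last assertion of Theorem \ref{thm:presentation}, the two agree on every matroid.
\end{proof}

\subsection{Relation to the earlier lifts}

\begin{ex}\label{ex:small}
The pasture $\FF_2\times P$ has no fundamental pairs. So $\cL(\FF_2\times P)$ is $\FF_2$ if $-1=1$ in $P$, and $\Fpm$ otherwise. This is the binary lift of $P$.

The pasture $\FF_3\times P$ has no pentagons, satisfies $-1\neq1$, and has the same $D_3$-set of fundamental pairs as $P$. So $\cL(\FF_3\times P)$ is presented by \ref{L1} and \ref{L2} alone. This is the ternary lift of $P$.

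In particular, $\cL(\FF_3\times\Sg)\simeq\DD$, which maps to every field of characteristic different from $2$. This recovers the theorem of Lee and Scobee that ternary orientable matroids are dyadic. The GRS-lift does not detect this. Indeed, for $a=(-1,1)$ it has the relations $t_a+t_a=1$ and $t_a^2=1$, so it maps only to fields of characteristic $3$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thmB}, part (4)]
Comparing relations shows that $t_{(a,b)}\mapsto t_a$ defines a morphism $\cL P\to\LG P$, which is surjective on units and on fundamental pairs. By Example \ref{ex:small}, it need not be an isomorphism.

If $P$ is a partial field, then a fundamental pair is determined by its first entry, so the two presentations have the same generators. It remains to show that $t_{ab}=t_at_b$ holds in $\cL P$ whenever $a$, $b$ and $ab$ are fundamental. This is \ref{L3} with $i=2$ for the pentagon
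\[
(a_1,\dots,a_5)=\Big(a,\ 1-ab,\ b,\ \frac{1-b}{1-ab},\ \frac{1-a}{1-ab}\Big).\qedhere
\]
\end{proof}

\section{Lifts of products}\label{sec:products}

In this section we prove Theorem \ref{thmC}. Write $P=\FF_4^m\times\FF_5^n\times R$, where now $m\geq0$. Since the empty product is $\KK=\FF_7/\FF_7^\times$, we may assume that $R$ has at least one factor.

\subsection{Repeated factors of order four}

\begin{lemma}\label{lem:F4}
For every pasture $P'$ and $m\geq1$, we have $\cL(\FF_4^m\times P')\simeq\cL(\FF_4\times P')^{\otimes2^{m-1}}$.
\end{lemma}

\begin{proof}
The field $\FF_4$ has two fundamental pairs. In a pentagon of $\FF_4$, all $a_i$ and $a_{i-1}a_{i+1}$ lie in $\{\omega,\omega^2\}$, which forces all $a_i$ to be equal. So there are also two pentagons. The Frobenius automorphism interchanges the two pairs and the two pentagons.

Consider the $2^{m-1}$ embeddings $\FF_4\times P'\to\FF_4^m\times P'$ given by $m$ automorphisms of $\FF_4$, the first of which is the identity. Each fundamental pair and each pentagon of the target lies in the image of exactly one of them. Hence the generators and the relations \ref{L1}--\ref{L3} of $\cL(\FF_4^m\times P')$ split into $2^{m-1}$ copies of those of $\cL(\FF_4\times P')$. Relation \ref{L4} is present for both pastures or for neither.
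\end{proof}

\subsection{Changing one coordinate}
Assume from now on that $m\leq1$. Write $P=\prod_jK_j/G_j$, where the index $j=0$ occurs only if $m=1$. Here $K_0=\FF_4$ and $K_1=\dots=K_n=\FF_5$, with trivial subgroups $G_j$, and the indices $j>n$ belong to $R$. Put
\[
T=(\cL P)^\times,\qquad X=\prod_j\big(K_j-\{0,1\}\big).
\]
For $x\in X$, let $t(x)\in T$ be the generator that belongs to the image of $(x,1-x)$ in $\Pair(P)$. Every fundamental pair of $P$ is such an image, so $-1$ and the elements $t(x)$ generate $T$. The product $\prod_j K_j$ is a partial field whose lift maps to $\cL P$. Theorem \ref{thmB}(4) therefore gives
\begin{equation}\label{eq:t}
t(xy)=t(x)t(y),\qquad t(x^{-1})=t(x)^{-1},\qquad -1=\frac{t(x)\,t(1-x^{-1})}{t(1-x)}
\end{equation}
whenever all arguments lie in $X$. We let $h\in K_j^\times$ act by multiplication on the $j$-th coordinate.

\begin{lemma}\label{lem:delta}
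Let $j\geq1$ and $h\in K_j^\times$. For $x\in X$ with $hx\in X$, consider the ratio $t(hx)/t(x)$.
\begin{enumerate}
\item If $m=1$ and $j\leq n$, the ratio depends only on $h$, $x_0$ and $x_j$.
\item If $m=0$ or $j>n$, the ratio depends only on $h$, and it defines a homomorphism $\delta_j:K_j^\times/G_j\to T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\neq1$. The admissible $x$ form a product $\prod Y_i$, where $Y_j=K_j-\{0,1,h^{-1}\}$ and $Y_i=K_i-\{0,1\}$ for $i\neq j$. Each $Y_i$ has at least two elements. Call $i$ \emph{narrow} if $Y_i$ has exactly two. This happens precisely for $i=0$, and for $i=j$ if $j\leq n$.

If $x,x'\in\prod Y_i$ differ in every coordinate, then $y=x'/x$ lies in $X$. By \eqref{eq:t} we have $t(x')=t(x)t(y)$ and $t(hx')=t(hx)t(y)$, so $x$ and $x'$ give the same ratio. If two elements agree in all narrow coordinates, there is a third that differs from both in every coordinate. Thus the ratio depends only on the narrow coordinates, which proves (1). Moreover, the ratio does not change when all narrow coordinates are changed at once. In case (2) there is at most one narrow coordinate, so the ratio is a constant $\delta_j(h)$.

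Put $\delta_j(1)=1$. Since $\#K_j^\times\geq4$, for all $h,h'\in K_j^\times$ there is an $x$ with $x,\,hx,\,h'hx\in X$. Hence $\delta_j(h'h)=\delta_j(h')\delta_j(h)$.

Finally, let $g\in G_j-\{1\}$. Since $\#G_j\neq2$, we can choose $g'\in G_j-\{1,g\}$. The element $u=(g'-1)/(g'-g)$ is neither $0$ nor $1$, and $1-gu=g'(1-u)$. So $(u,1-u)$ and $(gu,1-gu)$ define the same fundamental pair of $K_j/G_j$. For $x\in X$ with $x_j=u$ we obtain $t(gx)=t(x)$, and thus $\delta_j(g)=1$.
\end{proof}

\subsection{Computation of the lift}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lem:F4}, it suffices to treat $m=0$ and $m=1$.

\emph{The case $m=0$.} The maps $\delta_j$ combine to a homomorphism $\delta:P^\times\to T$ with $\lambda_P\circ\delta=\mathrm{id}$. By changing one coordinate at a time, we see that its image contains $t(x)/t(x')$ for all $x,x'\in X$. For each $y\in X$ there is an $x\in X$ with $xy\in X$, so the image contains $t(y)=t(xy)/t(x)$. By \eqref{eq:t} it also contains $-1$. Hence $\delta$ is surjective, and $\lambda_P$ is bijective on units. It is also bijective on fundamental pairs, so it is an isomorphism.

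\emph{The case $m=1$.} Put $Q=\GG_n\times R$. For $1\leq j\leq n$, the projection $P\to K_0\times K_j$ induces a morphism $\cL P\to\LG(\FF_4\times\FF_5)=\GG$. Together with $\lambda_P$, these define a morphism $\psi:\cL P\to Q$ whose composition with the natural map $Q\to P$ is $\lambda_P$. The map $Q\to P$ is injective on fundamental pairs, because $\GG\to\FF_4\times\FF_5$ is. Hence $\psi$ is surjective on fundamental pairs, and it remains to show that it is bijective on units.

Let $X^+=\{x\in X\mid x_0=\omega\}$, and let $T^+$ be the subgroup of $T$ generated by all $t(x)/t(x')$ with $x,x'\in X^+$. We first show that $\psi$ maps $T^+$ isomorphically onto
\[
H=\ker(Q^\times\to\FF_4^\times)=\big(\{\pm1\}\times z^{3\ZZ}\big)^n\times R^\times.
\]
For $1\leq j\leq n$, choose $x,x',x''\in X^+$ that agree outside the $j$-th coordinate, where they take the values $2$, $3$ and $4$. By Lemma \ref{lem:delta}(1), the elements
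\[
\rho_j=t(x')/t(x)\qquad\text{and}\qquad\theta_j=t(x)/t(x'')
\]
do not depend on this choice. Every $K_i$ has at least four elements, so we can choose $x$ with no coordinate equal to $-1$. Then $x^2=(x')^2$ lies in $X$, and \eqref{eq:t} gives $\rho_j^2=1$.

Thus there is a homomorphism $\delta:H\to T^+$ that sends $-1$ and $z^3$ in the $j$-th factor to $\rho_j$ and $\theta_j$, and that is given on $R^\times$ by the maps $\delta_j$ with $j>n$. It is surjective, again by changing one coordinate at a time. By \eqref{eq:golden}, $\psi\circ\delta$ is the inclusion of $H$. So $\psi$ restricts to an isomorphism $T^+\to H$.

Let $u\in T/T^+$ be the common class of the elements $t(x)$ with $x\in X^+$. By \eqref{eq:t}, all other $t(x)$ have class $u^{-1}$. For $x\in X^+$ with $x^2\in X$, the relation $t(x)^2=t(x^2)$ gives $u^3=1$. Since $1-x^{-1}\in X^+$ and $1-x\notin X^+$, the class of $-1$ is $u^3=1$. So $T/T^+$ has order at most $3$. As $\psi$ induces a surjection $T/T^+\to Q^\times/H=\FF_4^\times$, this surjection is bijective, and so is $\psi:T\to Q^\times$.
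\end{proof}

\begin{rem}
The exceptional role of $\FF_4\times\FF_5$ has a topological counterpart. For two finite fields, the first relation in \eqref{eq:t} is a cocycle condition on the chessboard complex with vertex set $K_0^\times\times K_1^\times$. The $3\times4$ chessboard complex is a torus, and those of all larger boards are simply connected \cite{BLVZ}.
\end{rem}

\section{Lifts that are not foundations}\label{sec:negative}

\begin{prop}\label{prop:nosection}
Let $n\geq2$, $P=\FF_5^n$ and $Q=\FF_5\otimes(P\times\CC)$. Let $f:Q\to P$ be given by the diagonal on the first factor and by the projection on the second. Then $\cX_M(Q)\to\cX_M(P)$ is surjective for every matroid $M$, but $f$ has no section.
\end{prop}

\begin{proof}
Every matroid is built from $3$-connected matroids by direct sums and $2$-sums \cite[Section 8.3]{Oxley}. By Theorem \ref{thm:gluing}, it suffices to lift a morphism $\chi:F_M\to P$ when $M$ is $3$-connected. If the $n$ components of $\chi$ are equal, then $\chi$ factors through the diagonal. Otherwise Theorem \ref{thm:gauss} provides a morphism $F_M\to\CC$, and $\chi$ factors through $P\times\CC$.

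Suppose that $s$ is a section of $f$. The elements
\[
x=(2,2,\dots,2),\qquad y=(2,4,\dots,4),\qquad xy=(4,3,\dots,3)
\]
of $P$ are fundamental and different from $\pm1$, and so are their images under $s$. In the direct sum
\[
Q^\times/\{\pm1\}\ =\ \FF_5^\times/\{\pm1\}\ \oplus\ (P\times\CC)^\times/\{\pm1\},
\]
each of $s(x)$, $s(y)$ and $s(x)s(y)$ is therefore a nontrivial element of one of the summands. So all three lie in the same summand. Since $y$ is not diagonal, it is the second one.

The fundamental pair $(s(x),-1)$ thus comes from $P\times\CC$, which injects into $Q$. It follows that the complex coordinate of $s(x)$ is $2$. This contradicts $x^4=1$.
\end{proof}

Since $\cL P=P$ here, the proposition also shows that the factorization in Theorem \ref{thmB}(2) can fail if lifts exist but are not unique.

\begin{proof}[Proof of Theorem \ref{thmD}]
By Theorem \ref{thmC}, $P=\FF_5^n$ is a lift. If it were a foundation, then the identity of $P$ would lift along $f$ by Proposition \ref{prop:nosection}, giving a section. So it is not a foundation. By Lemma \ref{lem:colimit}, it is a finite colimit of copies of $\UU$ and $\VV$. Hence no category of foundations that contains $\UU$ and $\VV$ is coreflective in $\FinPastures$. This proves (1).

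Let $\cF$ be the category of foundations of a minor-closed class, and suppose that $\cF$ is coreflective. By the previous paragraph, the class contains neither $U^2_5$ nor $U^3_5$. By Theorem \ref{thm:presentation}, $\cF$ is then the closure of $\cF\cap\{\UU,\FF_2\}$ under finite colimits, so there are at most four possibilities for $\cF$. The four classes listed in (2) give four distinct categories. They are coreflective, trivially in the regular case and by \cite[Thm.~D]{BL} in the others. So they exhaust the possibilities.
\end{proof}

\section{Hyperbolic pastures as foundations}\label{sec:hyperbolic}

Let $L$ be a finite set with at least three elements, regarded as a uniform matroid of rank $2$. We call a representation $[\ ,\ ]$ of $L$ a \emph{bracket}. We first attach planes to $L$ that impose relations on brackets. We then find a bracket over a given finite hyperbolic pasture that is determined by the relations of this kind that it satisfies.

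\subsection{Quadrangles}

\begin{df}
A \emph{quadrangle} on $L$ is a family $q$ of six points $q_{ij}=q_{ji}\in L$, for distinct $i,j\in\{1,2,3,4\}$, such that $q_{ij}\neq q_{ik}$ whenever $i,j,k$ are distinct. Let $N_q$ be the simple matroid of rank $3$ on $L\sqcup\{e_1,\dots,e_4\}$ whose lines with more than two points are $L$ and the six sets $\{e_i,e_j,q_{ij}\}$.

A bracket over $P$ \emph{admits} $q$ if there are units $\mu_{ij}=-\mu_{ji}$ of $P$ such that, for every $v\in L$, the elements $m_{ij}=\mu_{ij}[v,q_{ij}]$ satisfy
\begin{align}
m_{ij}+m_{jk}+m_{ki}&=0\qquad\text{for distinct }i,j,k,\tag{Q1}\label{Q1}\\
m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}&=0.\tag{Q2}\label{Q2}
\end{align}
\end{df}

The matroid $N_q$ exists because any two of the listed lines share at most one point. Every line of $N_q$ meets $L$, so $L$ is a modular flat.

Taking $v=q_{ij}$ in \eqref{Q1} gives
\begin{equation}\label{eq:mu}
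\mu_{ik}[q_{ij},q_{ik}]=\mu_{jk}[q_{ij},q_{jk}].
\end{equation}
The product of three such equations is the classical relation for quadrangular sets: for $\{i,j,k,l\}=\{1,2,3,4\}$,
\begin{equation}\label{eq:triple}
[q_{ij},q_{il}]\,[q_{jk},q_{jl}]\,[q_{ki},q_{kl}]=[q_{ij},q_{jl}]\,[q_{jk},q_{kl}]\,[q_{ki},q_{il}].
\end{equation}

\begin{lemma}\label{lem:plane}
For every pasture $P$, the restriction map $\cX_{N_q}(P)\to\cX_L(P)$ is injective. A bracket admits $q$ if and only if its class lies in the image.
\end{lemma}

\begin{proof}
Let $\Delta$ represent $N_q$, and suppose that its restriction is the class of $[\ ,\ ]$. After rescaling, $\Delta(e_1,x,y)=[x,y]$ for $x,y\in L$. If $w$ and $w'$ are parallel in $N_q/u$, then the Pl\"ucker relations show that the functions $\Delta(u,\cdot,w)$ and $\Delta(u,\cdot,w')$ are proportional.

Applying this with $u,w,w'\in L$, we see that $\Delta(e_i,x,y)/\Delta(e_1,x,y)$ does not depend on the distinct points $x,y\in L$. We rescale $e_i$ to make this ratio $1$. Applying the same observation with $(u,w,w')=(e_i,e_j,q_{ij})$, we find units $\mu_{ij}$ such that
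\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta(e_i,x,y)=[x,y],\qquad\Delta(e_i,x,e_j)=\mu_{ij}[x,q_{ij}],\\
\Delta(e_i,e_j,e_k)=\mu_{ij}\mu_{ik}[q_{ij},q_{ik}].
\end{gathered}
\end{equation}
Since $\Delta$ is alternating, $\mu_{ji}=-\mu_{ij}$.

Consider the Pl\"ucker relations for an alternating function that vanishes on $L^3$ and has the form \eqref{eq:Delta}. Those with $J=e_i$ hold automatically. Indeed, $\Delta(e_i,\cdot,\cdot)$ arises from the bracket by adding a loop $e_i$ and rescaled copies $e_j$ of the points $q_{ij}$. For $J=v\in L$, a relation involving at least two further points of $L$ has the form $c-c+0=0$. The relation for $(x,e_i,e_j,e_k)$ with $x\in L$ is $\pm[v,x]$ times \eqref{Q1}, and the relation for $(e_1,\dots,e_4)$ is \eqref{Q2}. So the Pl\"ucker relations are equivalent to \eqref{Q1} and \eqref{Q2}. In particular, $[\ ,\ ]$ admits $q$.

By \eqref{eq:mu}, the bracket determines the $\mu_{ij}$ up to a common factor $c$. Such a factor arises from rescaling each $e_i$ by $c$ and $\Delta$ by $c^{-1}$. This proves injectivity.

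Conversely, suppose that a bracket admits $q$. The last expression in \eqref{eq:Delta} changes sign when $j$ and $k$ are interchanged, and by \eqref{eq:mu} also when $i$ and $j$ are interchanged. So \eqref{eq:Delta} defines an alternating function that is nonzero exactly on the ordered bases of $N_q$. We have seen that it satisfies the Pl\"ucker relations.
\end{proof}

\begin{prop}\label{prop:glue}
For every set $\cQ$ of quadrangles on $L$, there is a matroid $M$ with restriction $L$ that has the following property. For every pasture $P$, the map $\cX_M(P)\to\cX_L(P)$ is injective, and its image consists of the classes of the brackets that admit all $q\in\cQ$.
\end{prop}

\begin{proof}
The set $\cQ$ is finite. Starting from $L$, attach the matroids $N_q$ one at a time by generalized parallel connection along $L$. The claim follows from Theorem \ref{thm:gluing} and Lemma \ref{lem:plane}, once we know that $L$ stays modular.

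So let $L$ be a modular flat of $M_1$ and $M_2$. The flats of their generalized parallel connection are the sets $Z$ whose traces $Z_1$ and $Z_2$ are flats of $M_1$ and $M_2$. Their rank is $r(Z)=r(Z_1)+r(Z_2)-r(Z\cap L)$ by \cite[Prop.~5.5]{Brylawski}. The closure of $Z\cup L$ is the union of the closures of $Z_i\cup L$ in $M_i$. Hence
\[
r(Z\cup L)=\sum_{i=1,2}\big(r(Z_i)+2-r(Z\cap L)\big)-2=r(Z)+2-r(Z\cap L),
\]
as required.
\end{proof}

\subsection{Charts and joins}
From now on, $P$ is hyperbolic.

\begin{df}
A \emph{chart} is a finite set $A$ with an alternating function $[\ ,\ ]:A^2\to P$, nonzero exactly off the diagonal, that satisfies the Pl\"ucker relations and the \emph{triangle relations}
\[
[x,y]+[y,z]+[z,x]=0.
\]
The \emph{join} $A*B$ of two charts is their disjoint union, with $[a,b]=1$ and $[b,a]=-1$ for all $a\in A$ and $b\in B$.
\end{df}

A chart plays the role of a subset of the affine line, with $[x,y]=y-x$. The join imitates two small clusters of points in a valued field. For a bracket on $L$ and a point $o\in L$, the function
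\[
[x,y]_o=\frac{[x,y]}{[o,x][o,y]}
\]
turns $L-o$ into a chart. Its triangle relations are the Pl\"ucker relations that involve $o$. We use this notation for brackets over any pasture.

\begin{lemma}
The join of two charts is a chart, and the join is associative.
\end{lemma}

\begin{proof}
Permuting the points changes a relation at most by a sign. A triangle relation that meets both $A$ and $B$ has the form $1-1+c=0$. So does a Pl\"ucker relation with two points in each part. These relations hold because $P$ is hyperbolic. A Pl\"ucker relation with exactly three points in one part is the triangle relation for those points. Associativity is clear.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $[\ ,\ ]$ be a bracket on $L$ over $P$. Let $\br{\ ,\ }$ be a bracket on $L$ over any pasture that admits all quadrangles admitted by $[\ ,\ ]$.
\begin{enumerate}
\item Suppose that the chart $(L-o,[\ ,\ ]_o)$ is a join $A*B$. If $a,b\in A$ and $c,d\in B$ satisfy $[a,b]_o=[c,d]_o\neq0$, then
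\[
\br{a,b}_o=\br{c,d}_o\qquad\text{and}\qquad\br{a,c}_o=\br{b,d}_o.
\]
\item Suppose that $(L,[\ ,\ ])$ is a join $A*B$. Let $a_1,a_2,a_3\in A$ and $b_1,b_2,b_3\in B$ be distinct points, and let $g$ be a unit with $[a_i,a_j]=g[b_i,b_j]$ for all $i,j$. Then
\[
\br{a_3,a_2}\br{b_3,b_1}\br{a_1,b_2}=\br{a_3,a_1}\br{b_3,b_2}\br{a_2,b_1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the quadrangle
\[
q_{12}=q_{34}=o,\qquad q_{13}=a,\quad q_{14}=b,\quad q_{23}=c,\quad q_{24}=d.
\]
The two claims are \eqref{eq:triple} for $\br{\ ,\ }$ with $(i,j,k,l)=(1,2,3,4)$ and $(3,4,1,2)$. So it suffices to show that $[\ ,\ ]$ admits $q$. By Lemma \ref{lem:plane} we may rescale, and assume that $[o,x]=1$ for all $x\neq o$. Then $[\ ,\ ]=[\ ,\ ]_o$ on $L-o$. Put $\mu_{34}=-[a,b]$, and $\mu_{ij}=1$ for all other $i<j$.

For $v=o$, all conditions read $1-1+0=0$. For $v\neq o$ we have
\[
m_{12}=-1=[c,a]=[d,b]\qquad\text{and}\qquad m_{34}=[a,b]=[c,d].
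\]
So the conditions \eqref{Q1} are the triangle relations for $\{v,a,c\}$, $\{v,b,d\}$, $\{v,a,b\}$ and $\{v,c,d\}$. The left side of \eqref{Q2} is
\[
-[a,b]-[v,a][v,d]+[v,b][v,c].
\]
This equals $[b,a]+[a,v]+[v,b]$ if $v\in A$, and $[d,c]+[v,d]+[c,v]$ if $v\in B$. Both are null.

(2) Consider the quadrangle with $q_{ij}=a_k$ and $q_{i4}=b_i$ for $\{i,j,k\}=\{1,2,3\}$. The claim is \eqref{eq:triple} with $(i,j,k,l)=(1,2,4,3)$. To see that $[\ ,\ ]$ admits $q$, put $\mu_{ij}=[a_i,a_j]$ and $\mu_{i4}=g$ for distinct $i,j\leq3$. For $v\in L$, the triple
\[
S_a=[a_1,a_2][v,a_3]+[a_2,a_3][v,a_1]+[a_3,a_1][v,a_2]
\]
is null by the Pl\"ucker relation for $(v,a_1,a_2,a_3)$, and so is its analogue $S_b$. Condition \eqref{Q1} for $(1,2,3)$ is $S_a=0$. For $(i,j,4)$ it reads
\[
g\big([v,a_k][b_i,b_j]-[v,b_i]+[v,b_j]\big)=0,
\]
which is $g$ times the Pl\"ucker relation for $(v,a_k,b_i,b_j)$. The left side of \eqref{Q2} is the sum of $g[a_i,a_j][v,a_k][v,b_k]$ over the three cyclic orderings $(i,j,k)$ of $(1,2,3)$. It equals $gS_a$ if $v\in A$, and $-g^2S_b$ if $v\in B$.
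\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $P$ be finite and hyperbolic. For each ordered triple $(u_1,u_2,u_3)$ of units with $u_1+u_2+u_3=0$, take a chart $\{x,y,z\}$ with $[x,y]=u_1$, $[y,z]=u_2$ and $[z,x]=u_3$. Let $W$ be the join of all these charts and of one further point. The triples $(1,-1,g)$ show that every unit $g$ is a value of $[\ ,\ ]$ on $W$. Since $W$ is a join of at least two nonempty charts, for each $y\in W$ there is a $y'\in W$ with $[y,y']=1$ or $[y',y]=1$.

Let $A$ and $B$ be copies of $W$, and put
\[
L=\{\infty\}*A*\{o\}*B.
\]
The definitions give
\begin{equation}\label{eq:charts}
(L-\infty,[\ ,\ ]_\infty)=A*\{o\}*B,\qquad (L-o,[\ ,\ ]_o)=B*\{\infty\}*A.
\end{equation}
Let $M$ be the matroid of Proposition \ref{prop:glue} for the set $\cQ$ of all quadrangles admitted by $[\ ,\ ]$, and put $F=F_M$. The bracket $[\ ,\ ]$ defines a morphism $\pi:F\to P$. We will construct its inverse.

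Let $\br{\ ,\ }$ be a bracket over $F$ whose class is the restriction of $\mathrm{id}_F\in\cX_M(F)$. It admits all $q\in\cQ$, so Lemma \ref{lem:relations} applies. Rescale it so that $\br{\infty,x}=1$ for all $x\neq\infty$. We remain free to multiply its values on $L-\infty$ by a common unit.

\emph{Step 1: pairs in $A\cup\{o\}$ or in $\{o\}\cup B$.} For $g\in P^\times$, choose $a,b\in A$ with $[a,b]=g$ and put $s(g)=\br{a,b}$. Apply Lemma \ref{lem:relations}(1) at the point $\infty$ to the join $A*(\{o\}*B)$. It shows that
\begin{equation}\label{eq:s}
\br{x,y}=s([x,y])
\end{equation}
for all distinct $x,y\in\{o\}\cup B$. Applying it next to $(A*\{o\})*B$ gives \eqref{eq:s} for all distinct $x,y\in A\cup\{o\}$. In particular, $s(-g)=-s(g)$. We use the remaining freedom to arrange that $s(1)=1$. Then \eqref{eq:s} also holds for the pairs that contain $\infty$.

\emph{Step 2: the remaining pairs.} Let $x\in A$ and $y\in B$. We claim that $\br{x,y}=1$. Suppose first that $[y,y']=1$ for some $y'\in B$. Lemma \ref{lem:relations}(1) at $\infty$, with $(a,b,c,d)=(x,o,y,y')$, gives $\br{x,y}=\br{o,y'}=1$.

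Otherwise $[y',y]=1$ for some $y'\in B$. By \eqref{eq:charts}, we can apply the lemma at the point $o$, with $(a,b,c,d)=(y',y,\infty,x)$. This gives $\br{y',\infty}_o=\br{y,x}_o$. By Step 1, the left side is $1$ and the right side is $\br{x,y}$. So \eqref{eq:s} holds for all distinct $x,y\in L$.

\emph{Step 3: $s$ is a morphism.} Let $g,h\in P^\times$. Choose $b_i\in B$ and $a_i\in A$ with
\begin{align*}
\big([b_1,b_2],[b_2,b_3],[b_3,b_1]\big)&=(1,-1,h),\\
\big([a_1,a_2],[a_2,a_3],[a_3,a_1]\big)&=(g,-g,gh).
\end{align*}
Apply Lemma \ref{lem:relations}(2) to $L=(\{\infty\}*A)*(\{o\}*B)$. By \eqref{eq:s}, it says that $s(g)s(h)=s(gh)$. We know that $s(-1)=-1$. Every null triple of units of $P$ is a triangle relation in $A$. Its image under $s$ is a triangle relation for $\br{\ ,\ }_\infty$, and so is null. Thus $s$ is a morphism $P\to F$.

\emph{Step 4: $s$ is inverse to $\pi$.} By the definition of $\pi$, the bracket $\pi\circ\br{\ ,\ }=\pi s\circ[\ ,\ ]$ is a rescaling of $[\ ,\ ]$. Both take the value $1$ on all pairs $(\infty,x)$ with $x\neq\infty$, so they are proportional on $L-\infty$. Since $\pi s(1)=1$, we get $\pi s=\mathrm{id}_P$.

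Furthermore, $s\pi\circ\br{\ ,\ }=s\circ[\ ,\ ]=\br{\ ,\ }$. So $s\pi$ and $\mathrm{id}_F$ have the same image under the injective map $\cX_M(F)\to\cX_L(F)$. Hence $s\pi=\mathrm{id}_F$, and $F_M\simeq P$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Conversions between fields}\label{sub:fields}

\begin{lemma}\label{lem:projection}
Let $P$ be a finite nonempty product of pastures, each of which is $\GG$, $\Sg$ or a field with at least four elements. Every morphism from $P$ to a field factors through one of the projections.
\end{lemma}

\begin{proof}
Each factor has fundamental elements, and their quotients generate its unit group. This property passes to finite products. By induction, it suffices to treat a morphism $\varphi:P_1\times P_2\to K$ where $P_1$ and $P_2$ have this property. On units, write $\varphi(x,y)=\varphi_1(x)\varphi_2(y)$ with group homomorphisms $\varphi_i$. For $(a,b)\in\Pair(P_1)$ and $(c,d)\in\Pair(P_2)$, we have
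\[
\varphi_1(a)\varphi_2(c)+\varphi_1(b)\varphi_2(d)=1=\varphi_1(a)\varphi_2(d)+\varphi_1(b)\varphi_2(c),
\]
and so $(\varphi_1(a)-\varphi_1(b))(\varphi_2(c)-\varphi_2(d))=0$. By symmetry, we may assume that $\varphi_2(c)=\varphi_2(d)$ for all $(c,d)\in\Pair(P_2)$. Every fundamental element of $P_2$ has the form $-c/d$ for such a pair. Hence $\varphi_2$ is constant on fundamental elements, and therefore trivial. Then $\varphi_1$ preserves $-1$ and fundamental pairs, so it is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, part (1)]
Write the product, with or without the factor $\Sg$, as $P=\FF_4^m\times\FF_5^k\times R$ with $R$ as in Theorem \ref{thmC}. By Theorem \ref{thmB}(3), a conversion exists if and only if $\cL P$ maps to $K$. A tensor power of a pasture maps to $K$ if and only if the pasture does. For $k\geq1$, there are morphisms $\GG\to\GG_k\to\GG$. So by Theorem \ref{thmC} we may replace $\cL P$ by $P$ if $m=0$, by $\FF_4\times R$ if $m\geq1$ and $k=0$, and by $\GG\times R$ if $m,k\geq1$.

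Now apply Lemma \ref{lem:projection}. Morphisms between fields are embeddings, and $\Sg$ maps to no field. The pasture $\GG$ maps to $K$ exactly when $z^2+z=1$ has a solution in $K$, which is the case if $K$ contains $\FF_4$ or $\FF_5$. This gives the stated criterion.
\end{proof}

\subsection{Examples of foundations}
For finite hyperbolic pastures, the converse of the lift theorem needs no compatibility with minors.

\begin{cor}\label{cor:examples}
Let $P$ be a finite hyperbolic pasture and $Q$ any pasture. Every $P$-representable matroid is $Q$-representable if and only if there is a morphism $P\to Q$.

The pastures $\Sg^n$, and $K/G$ for an infinite field $K$ and a subgroup $G$ of finite index in $K^\times$, are finite and hyperbolic. In particular, they are foundations.
\end{cor}

\begin{proof}
A morphism $P\to Q$ pushes representations forward. For the converse, consider a matroid with foundation $P$. The pasture $\Sg$ is hyperbolic by definition, and products of hyperbolic pastures are hyperbolic. For $K$ and $G$ as stated, Bergelson and Shapiro \cite{BS} proved that $G-G=K$, which says that $K/G$ is hyperbolic.
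\end{proof}

\begin{cor}
Every finite abelian group is the unit group of a foundation. Up to isomorphism, the number of foundations with $n$ units and the number of pastures with $n$ units are both $2^{n^2/6+O(n)}$.
\end{cor}

\begin{proof}
Fix an abelian group $G$ of order $n$ and an element $-1\in G$ of order at most $2$. A pasture with these data is the same as a $D_3$-invariant subset of $G^2$. It is hyperbolic if and only if this subset contains the $n$ pairs $(1,a)$. The full subset and Theorem \ref{thmE} give the first claim.

Each nontrivial element of $D_3$ fixes at most $n$ pairs, so there are $n^2/6+O(n)$ orbits. Hyperbolicity prescribes at most $n$ of them. There are at most $n^2$ choices for $(G,-1)$ up to isomorphism, and $G$ has at most $n^{\log_2n}$ automorphisms. Neither factor affects the estimate.
\end{proof}

See \cite{LL} for the related problem of enumerating finite hyperfields.

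\end{document}
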